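\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\COV}{\mathtt{COV}}
\newcommand{\MaxMinCOV}{\mathtt{MaxMinCOV}}
\newcommand{\DIM}{\mathtt{DIM}}
\newcommand{\KL}{\mathtt{KL}}
\newcommand{\kl}{\mathtt{kl}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{\bf Per-metric optimal bandits without ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Lipschitz multi-armed bandit problem, the arms are the points of a metric space and nearby arms have similar expected payoffs. Kleinberg, Slivkins and Upfal determined the best regret exponent on every compact metric space, in terms of its max-min-covering dimension. Their algorithm searches a transfinite decomposition of the space, and their lower bound is built on an infinite tree of balls.

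We give a short, self-contained proof of the whole theorem, including its stronger guarantee for benign payoff functions. For the upper bound, we write the space as a countable union of low-dimensional sets and admit these sets one at a time. For the lower bound, Baire's theorem reduces the problem to hiding a single bump. The same approach also determines when the optimal exponent is attained.
\end{abstract}

\noindent{\bf Keywords:} multi-armed bandits, regret, metric spaces, covering dimension, Baire category.

\section{Introduction}

A bandit algorithm repeatedly selects an arm and sees a random payoff from that arm alone. Its \emph{regret} $R(t)$ is the expected amount it loses in $t$ rounds by not always selecting a best arm. When there are infinitely many arms, the algorithm needs a way to learn about arms it has never tried. In the \emph{Lipschitz MAB problem}, it is told that the arms form a metric space $(X,\D)$, and that the unknown expected payoff $\mu:X\to[0,1]$ satisfies
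\[ |\mu(x)-\mu(y)|\le \D(x,y)\qquad\text{for all }x,y\in X. \]
The basic question is how the best possible regret depends on the metric space.

\subsection{Prior work}

Write $\gamma(d)=\frac{d+1}{d+2}$, with $\gamma(\infty)=1$. On a space of covering dimension $d$, a finite-armed algorithm run on a uniform mesh achieves every regret exponent above $\gamma(d)$; this argument goes back to \citet{K04}. \citet{KSU08,KSU19} showed that one can do better on inhomogeneous spaces if the constant in the regret bound may depend on the instance. The right parameter is
\[
\MaxMinCOV(X)=\sup_{\emptyset\ne Y\subseteq X}\ \inf\{\COV(U):\ U\subseteq Y\text{ is non-empty and open in }Y\},
\]
where $\COV$ is the covering dimension.

To state their theorem, define the \emph{regret dimension} $\DIM_\mu(\A)$ of an algorithm $\A$ on an instance $\mu$ as the infimum of all $d\ge0$ such that $R(t)=O_\mu(t^{\gamma(d)})$. Let $\DIM(\A)$ be its supremum over all instances. The \emph{zooming dimension} of an instance, recalled in Section~\ref{sec:prelims}, measures the size of the set of near-optimal arms.

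\begin{theorem}[\citealp{KSU19}]\label{thm:main}
Let $(X,\D)$ be a compact metric space and let $d^*=\MaxMinCOV(X)$.
\begin{itemize}
\item[(a)] For each $d>d^*$ there is an algorithm $\A$ with $\DIM(\A)\le d$ such that, on every instance, $\DIM_\mu(\A)$ is also at most the zooming dimension.
\item[(b)] Every algorithm $\A$ has $\DIM(\A)\ge d^*$.
\end{itemize}
In particular, regret $O_\mu(t^\gamma)$ on all instances is achievable if $\gamma>\gamma(d^*)$, and is not achievable if $d^*>0$ and $\gamma<\gamma(d^*)$.
\end{theorem}

The last sentence is Theorem~1.5 of that paper. Parts (a) and (b) are the stronger form proved in its Section~5.

\subsection{Present scope}

The original proof of (a) peels $X$ into a transfinite decreasing sequence of closed sets. It runs the zooming algorithm under quotas, estimates an ordinal after each phase, and shows that the estimates settle on the deepest set that contains an optimal arm. The original proof of (b) builds an infinite tree of balls, verifies that an infinite sum of bumps along a path is Lipschitz, and analyzes a random path with a lower bound for families of payoff functions and a Borel--Cantelli argument. Our aim is to prove Theorem~\ref{thm:main} without any of these constructions.

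\subsection{Our contributions}

\xhdr{Lower bound.}
Fix an algorithm and a constant $C$, and consider the payoff functions on which regret exceeds $Ct^{\gamma}$ at \emph{some} time $t$. In a suitable complete metric space of payoff functions, this set is open. It is also dense: flatten the top of any given function and hide one small bump on the plateau. Baire's theorem then supplies a function that works for all $C$ at once. Thus only one distance scale is ever analyzed.

\xhdr{Upper bound.}
If $d>d^*$, then $X$ is a countable union of sets of covering dimension at most $d$. One of them contains an optimal arm, and the algorithm does not need to learn which. It uses a slowly growing union of these sets, according to a schedule fixed in advance. The time that passes before an optimal arm is admitted is a constant that depends on the instance, which is exactly what the theorem allows. After that time, plain elimination gives both bounds in (a).

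\xhdr{The critical exponent.}
Theorem~\ref{thm:main} does not cover $\gamma=\gamma(d^*)$. As a by-product, we characterize the spaces on which this exponent is attained (Theorem~\ref{thm:critical}).

\subsection{Discussion}

\xhdr{Accessing the metric space.}
As in the original theorem, an algorithm is a measurable decision rule that may depend on $(X,\D)$. Ours accesses the space only by computing nets of the sets $X_i$ in \eqref{eq:exhaust}, intersected with finite unions of balls.

\xhdr{Map of the paper.}
Section~\ref{sec:related} credits the ideas we borrow, and Section~\ref{sec:prelims} collects definitions. Section~\ref{sec:pmo} is the entire proof of Theorem~\ref{thm:main}. Its only outside ingredients are Baire's theorem and the textbook inequalities listed in Section~\ref{sec:prelims}. Section~\ref{sec:critical} treats the critical exponent.

\section{Related work}\label{sec:related}

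\xhdr{Multi-armed bandits.}
The closest work is that of \citet{KSU08,KSU19}, to whom the theorem and the notions in its statement are due. The result is surveyed by \citet{S19}; we know of no other proof. The estimate for one hidden bump is the standard argument of \citet{ACFS02}. Our subroutine for a single phase is successive elimination \citep{EMM06} on increasingly fine nets. Such algorithms have been analyzed in terms of the zooming dimension by \citet{FHW22} and \citet{PP26}, for arms in a cube. We include the analysis for general metric spaces and claim no novelty for it. Exhausting the arms by a countable procedure is also how \citet{BMS11} obtain consistency, without rates, on separable spaces.

\xhdr{Dimensionality notions and category arguments.}
Countable covers by sets of small covering dimension define the \emph{modified upper box dimension}, or \emph{packing dimension} \citep{T82}. Lemma~\ref{lm:cover} is a version of a standard fact about this dimension; see \citet{FH96} and \citet[Chapter~2]{BP17}. Our use of Baire's theorem follows the condensation of singularities of \citet{BS27}. What we add is the observation that these two classical arguments can replace the transfinite algorithm and the multi-scale lower bound.

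\section{Preliminaries}\label{sec:prelims}

\subsection*{Problem formulation and notation}

Throughout, $(X,\D)$ is non-empty and compact, and $B(x,r)$ is an open ball. In round $s$ the algorithm selects an arm $x_s$ as a measurable function of a random seed and the earlier payoffs. It receives an independent sample from a distribution on $[0,1]$ that depends only on $x_s$ and has mean $\mu(x_s)$. Let $\mu^*=\max\mu$ and $\Delta(x)=\mu^*-\mu(x)$. The regret is
\[ R(t)=R_\mu(t)=\E\sum_{s=1}^t\Delta(x_s). \]
Constants in $O(\cdot)$ are absolute, and constants in $O_\mu(\cdot)$ may depend on the instance.

\subsection*{Dimensionality notions}

An \emph{$r$-packing} is a set whose points are at distance at least $r$ from each other. Let $P_r(Y)$ be the largest size of an $r$-packing in $Y\subseteq X$, which is finite by compactness. An \emph{$r$-net} of $Y$ is an inclusion-maximal $r$-packing in $Y$. The radius-$r$ balls around its points cover $Y$. Hence, if $N_r(Y)$ is the least number of sets of diameter less than $r$ that cover $Y$, then $N_{3r}(Y)\le P_r(Y)\le N_r(Y)$.

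\begin{definition}
Let $d\ge0$. A set $Y$ is \emph{$d$-small} if there is $c$ such that $P_r(Y)\le c\,r^{-d}$ for all $r\in(0,1]$. A non-empty set $Y$ is \emph{$d$-thick} if none of its non-empty relatively open subsets is $d$-small.
\end{definition}

The covering dimension $\COV(Y)=\limsup_{r\to0}\frac{\log N_r(Y)}{\log(1/r)}$ is the infimum of all $d$ for which $Y$ is $d$-small. So the definition of $d^*=\MaxMinCOV(X)$ says that
\begin{equation}\label{eq:thick}
X\text{ contains a $d$-thick set if }0\le d<d^*,\text{ and contains none if }d>d^*.
\end{equation}
Let $X_{\mu,r}=\{x:\ r/2<\Delta(x)\le r\}$. The \emph{zooming dimension} with multiplier $c$ is the least $z\ge0$ such that
\begin{equation}\label{eq:zoom}
N_{r/8}(X_{\mu,r})\le c\,r^{-z}\qquad\text{for all }r\in(0,1].
\end{equation}

\subsection*{Standard tools}

\emph{Baire's theorem} states that in a complete metric space, a countable intersection of dense open sets is dense. \emph{Hoeffding's inequality} states that the average of $n$ i.i.d.\ samples in $[0,1]$ deviates from its mean by more than $\delta$ with probability at most $2e^{-2n\delta^2}$.

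We also use the chain rule for KL-divergence, and \emph{Pinsker's inequality}: the total variation distance between $P$ and $Q$ is at most $\sqrt{\KL(P;Q)/2}$; see \citet{CT06}. Finally, the inequality $\ln u\le u-1$ shows that the divergence between Bernoulli distributions satisfies
\begin{equation}\label{eq:kl}
\kl(p;q)\le\frac{(p-q)^2}{q(1-q)}\le\tfrac92\,(p-q)^2\qquad\text{for }q\in[\tfrac13,\tfrac23].
\end{equation}

\section{Optimal per-metric performance}\label{sec:pmo}

Section~\ref{sec:LB} shows that a thick set forces large regret. Section~\ref{sec:cover} shows that a space with no thick set is a countable union of small sets, and Section~\ref{sec:UB} turns such a union into an algorithm.

\subsection{Lower bound via Baire's theorem}\label{sec:LB}

By \eqref{eq:thick}, the following result implies Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:LB}
Suppose $X$ contains a $d$-thick set $Y$, where $d\ge0$. Then for every algorithm there is an instance $\mu$ with 0-1 payoffs such that $\sup_t R_\mu(t)/t^{\gamma(d)}=\infty$.
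\end{theorem}

\begin{proof}
Fix the algorithm. Let $\M$ be the set of $1$-Lipschitz functions $\mu:X\to[\frac13,\frac23]$ with $\sup_Y\mu=\sup_X\mu$, each viewed as an instance with 0-1 payoffs. This set contains the constant $\frac12$ and is closed under uniform limits, so it is a non-empty complete metric space in the supremum norm $\|\cdot\|$. By Baire's theorem, it suffices to prove that for each positive integer $C$ the set
\[ G_C=\{\mu\in\M:\ R_\mu(t)>C\,t^{\gamma(d)}\text{ for some }t\} \]
is open and dense in $\M$.

\xhdr{$G_C$ is open.}
Run the algorithm on $\mu$ and on $\mu'$ with the same seed, generating the payoffs in each round from a common uniform random variable. The two runs differ within $t$ rounds with probability at most $t\|\mu-\mu'\|$. Hence $|R_\mu(t)-R_{\mu'}(t)|\le(t^2+2t)\|\mu-\mu'\|$, and so $R_\mu(t)$ is continuous in $\mu$ for each $t$.

\xhdr{$G_C$ is dense.}
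Fix $\mu\in\M$ and $\eta>0$, and pick $h\in(\frac13,\frac23)$ with $|h-\mu^*|<\eta$. The set $U=\{y\in Y:\mu(y)>\mu^*-\eta\}$ is non-empty and open in $Y$, so it is not $d$-small. That is, $\eps^dP_{2\eps}(U)$ is unbounded as $\eps\to0$. Choose a positive $\eps\le\min(\eta,\frac23-h)$ and a $2\eps$-packing $S\subseteq U$ whose size $k$ satisfies
\begin{equation}\label{eq:k}
k\,\eps^d>36\left((2C)^{d+2}+1\right).
\end{equation}
Define a flattened function $\nu$, and for each $y\in S$ a function $\nu_y$ with a bump at $y$:
\[
\nu(x)=\min\{\mu(x)+3\eta,\ h\},\qquad
\nu_y(x)=\min\bigl\{\mu(x)+3\eta,\ h+\max(0,\eps-\D(x,y))\bigr\}.
\]
These functions are $1$-Lipschitz, being minima of $1$-Lipschitz functions, and they take values in $[\frac13,\frac23]$. Since $\mu(y)+3\eta>\mu^*+2\eta>h+\eps$, the function $\nu_y$ attains its maximum $h+\eps$ at $y$. Thus $\nu_y\in\M$. Also $\mu-\eta\le\nu_y\le\mu+3\eta$. As $\eta$ is arbitrary, it remains to find $y$ with $\nu_y\in G_C$.

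Let $t=\lfloor k/(36\eps^2)\rfloor$, and let $n_y$ be the number of plays in $B(y,\eps)$ in the first $t$ rounds. These $k$ balls are disjoint, so some $y\in S$ has $\E_\nu[n_y]\le t/k$. Let $P$ and $Q$ be the joint laws of the seed and the first $t$ payoffs under $\nu$ and $\nu_y$, respectively. The two functions agree outside $B(y,\eps)$ and differ by at most $\eps$ inside it. By the chain rule and \eqref{eq:kl},
\[
\KL(P;Q)=\E_\nu\sum_{s=1}^t\kl\bigl(\nu(x_s);\nu_y(x_s)\bigr)\le\tfrac92\,\eps^2\,\frac tk\le\frac18 .
\]
Pinsker's inequality now gives $\E_{\nu_y}[n_y]\le t/k+t/4\le t/2$, since $k>36$. Under $\nu_y$, each play outside $B(y,\eps)$ loses at least $\eps$. Therefore
\[
R_{\nu_y}(t)\ge\tfrac12\,\eps t=\tfrac12\,(\eps^{d+2}t)^{1/(d+2)}\;t^{\gamma(d)}>C\,t^{\gamma(d)},
\]
because $\eps^{d+2}t\ge k\eps^d/36-1>(2C)^{d+2}$ by \eqref{eq:k}.
\end{proof}

\subsection{A countable decomposition}\label{sec:cover}

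\begin{lemma}\label{lm:cover}
If $X$ contains no $d$-thick set, then $X$ is a countable union of $d$-small sets.
\end{lemma}

\begin{proof}
Call a set \emph{good} if it is contained in a countable union of $d$-small sets. Fix a countable base for the topology of $X$, and let $W$ be the union of its good members. Then $W$ is good. Suppose $Y=X\setminus W$ is non-empty. Since $Y$ is not $d$-thick, there is a basic open set $V$ such that $V\cap Y$ is non-empty and $d$-small. Then $V\subseteq W\cup(V\cap Y)$ is good, so $V\subseteq W$. This contradicts $V\cap Y\neq\emptyset$.
\end{proof}

Now fix $d>d^*$. By \eqref{eq:thick} and the lemma, $X=Z_1\cup Z_2\cup\cdots$, where $P_r(Z_n)\le c_n\,r^{-d}$ for all $r\in(0,1]$ and each $c_n\ge1$. We may take $Z_1$ to be a single point, with $c_1=1$. Let $X_i=Z_1\cup\dots\cup Z_n$, where $n$ is largest such that $c_1+\dots+c_n\le i$. Then
\begin{equation}\label{eq:exhaust}
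\emptyset\ne X_1\subseteq X_2\subseteq\cdots,\qquad \bigcup_i X_i=X,\qquad P_r(X_i)\le i\,r^{-d}\ \text{ for all }r\in(0,1].
\end{equation}

\subsection{The per-metric optimal algorithm}\label{sec:UB}

The algorithm runs in phases $i=1,2,\ldots$, and phase $i$ lasts $T=2^i$ rounds. The phase discards all earlier observations, sets $Y_0=X_i$, and performs stages $j=0,1,\ldots$ until its rounds run out. In stage $j$, with $\eps=2^{-j}$:
\begin{enumerate}
\item Choose an $\eps$-net $S_j$ of $Y_j$. Play each $x\in S_j$ for a \emph{batch} of $16\,i/\eps^2$ consecutive rounds, and let $\hat\mu(x)$ be the average payoff in this batch.
\item Call $x\in S_j$ a \emph{leader} if $\hat\mu(x)\ge\max_{S_j}\hat\mu-\frac32\eps$. Let $Y_{j+1}$ consist of the points of $Y_j$ at distance less than $\eps$ from some leader.
\end{enumerate}
Only finitely many sets $Y_j$ can arise in a phase, all of them non-empty. Their nets can be fixed in advance, so the rule is measurable.

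\begin{lemma}\label{lm:phase}
Suppose $X_i$ contains an optimal arm $x^*$. Let $c\ge1$ and $a\ge0$ satisfy $P_{r/8}(X_i\cap X_{\mu,r})\le c\,r^{-a}$ for all $r\in(0,1]$. Then the regret in phase $i$ is $O\bigl((c\,i)^{1/(a+2)}\,T^{\gamma(a)}\bigr)$.
\end{lemma}

\begin{proof}
Call the phase \emph{clean} if every completed batch has $|\hat\mu(x)-\mu(x)|\le\eps/4$, where $\eps$ is the scale of its stage. Conditionally on the past, a batch violates this with probability at most $2e^{-2i}\le2T^{-2}$, by Hoeffding's inequality. There are at most $T$ batches, so the event that the phase is not clean contributes at most $2$ to the regret. Assume from now on that the phase is clean.

We claim that whenever stage $j$ begins,
\begin{equation}\label{eq:inv}
x^*\in Y_j\qquad\text{and}\qquad\Delta\le8\cdot2^{-j}\ \text{ on }Y_j .
\end{equation}
This holds for $j=0$. Suppose it holds for a stage $j$ that is completed. Some $x\in S_j$ has $\D(x,x^*)<\eps$, and so $\hat\mu(x)\ge\mu^*-\frac54\eps$. All averages are at most $\mu^*+\frac14\eps$, so $x$ is a leader and $x^*\in Y_{j+1}$. Every leader has average at least $\hat\mu(x)-\frac32\eps\ge\mu^*-\frac{11}4\eps$, and hence has $\Delta\le3\eps$. So $\Delta\le4\eps$ on $Y_{j+1}$, which proves the claim.

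Let $r\le1$ be a power of $2$. If an arm of $X_{\mu,r}$ is played in stage $j$, then $r/2<8\cdot2^{-j}$ by \eqref{eq:inv}. Both sides are powers of $2$, so $2^{-j}\ge r/8$. Thus $S_j$ is an $(r/8)$-packing in $X_i$, and it contains at most $c\,r^{-a}$ arms of $X_{\mu,r}$. The total loss from arms in $X_{\mu,r}$ is therefore at most
\[ r\cdot c\,r^{-a}\sum_{j\ge0:\ 2^j\le8/r}16\,i\,4^j=O(c\,i\,r^{-a-1}). \]
For any $\rho>0$, sum this over the powers $r>\rho$, and charge $\rho$ for each remaining play. The total is $O(c\,i\,\rho^{-a-1})+\rho T$. Take $\rho=(c\,i/T)^{1/(a+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix an instance. By compactness it has an optimal arm, and by \eqref{eq:exhaust} this arm lies in $X_i$ for all $i\ge i_0$, for some $i_0$. The phases before $i_0$ last fewer than $2^{i_0}$ rounds in total.

In each phase $i\ge i_0$, Lemma~\ref{lm:phase} applies in two ways. By \eqref{eq:exhaust}, it applies with exponent $d$ and multiplier $8^d\,i$. It also applies with any exponent $z$ and multiplier $c\ge1$ that satisfy \eqref{eq:zoom}. The phases that begin by time $t$ have $2^i\le t+1$. Summing the geometric series, we obtain for all $t\ge2$
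\[
R(t)\le 2^{i_0}+O\Bigl(\min\bigl\{(\log t)^{2/(d+2)}\,t^{\gamma(d)},\ \ (c\log t)^{1/(z+2)}\,t^{\gamma(z)}\bigr\}\Bigr).
\]
Hence $\DIM_\mu(\A)\le\min(d,z)$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{The critical exponent}\label{sec:critical}

If the zooming guarantee is not required, a fixed mesh in each phase suffices, and the logarithms disappear. Here we use one more published result, the MOSS algorithm of \citet{AB09}. For $K\le T$ arms with payoffs in $[0,1]$ and a known horizon $T$, its regret is $O(\sqrt{KT})$.

\begin{theorem}\label{thm:critical}
Let $X$ be compact and $0<d<\infty$. Some algorithm has regret $O_\mu(t^{\gamma(d)})$ on every instance if and only if $X$ is a countable union of $d$-small sets.
\end{theorem}

\begin{proof}
If $X$ is not such a union, apply Lemma~\ref{lm:cover} and Theorem~\ref{thm:LB}.

Conversely, let $X=\bigcup_{n\ge1}Z_n$ with $P_r(Z_n)\le c_n\,r^{-d}$ and $c_n\ge1$. In a phase of length $T=2^i$, put $r_n=(2^nc_n)^{1/d}\,T^{-1/(d+2)}$. For each $n$ with $r_n\le1$, choose an $r_n$-net of $Z_n$; it has at most $2^{-n}T^{d/(d+2)}$ points. Run MOSS on the union of these nets, or play any arm if the union is empty. The union has at most $T^{d/(d+2)}$ points, so the regret relative to its best point is $O(T^{\gamma(d)})$. Fix $n$ such that $Z_n$ contains an optimal arm. In all sufficiently long phases, the best point of the union has $\Delta\le r_n$, which adds $r_nT=O_\mu(T^{\gamma(d)})$. Now sum over the phases.
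\end{proof}

\begin{remark}
This proof can replace Section~\ref{sec:UB} for a reader who wants only the last sentence of Theorem~\ref{thm:main}. Comparing the two theorems also shows that $\MaxMinCOV(X)$ is the infimum of all $d$ for which $X$ is a countable union of $d$-small sets. In other words, it is the packing dimension of $X$.
\end{remark}

\section{Conclusions}

For Lipschitz bandits on a compact space, the optimal exponent is decided by whether the space can be covered by countably many small sets. If it can, the algorithm only has to wait for the right set to be admitted. If it cannot, a generic payoff function in $\M$ is hard.

The original construction gives one thing that is outside Theorem~\ref{thm:main} and that we do not reprove: a single distribution over instances that is almost surely hard for every algorithm. Our argument gives instead a dense set of hard instances in $\M$ for each algorithm. We have also not treated the full-feedback results of \citet{KSU19}. Their bounds for the max-min-log-covering dimension use analogous trees and transfinite decompositions, and it is natural to try the present approach on them.

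\end{document}
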